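\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\title[Almost nef regular foliations]{A short proof of the structure theorem for almost nef regular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iwai's theorem that an almost nef regular foliation is the pull-back of a numerically flat one by a smooth morphism with rationally connected fibers, including its complements on ample, nef and V-big foliations.
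The original proof quotes the theorem that an almost nef bundle with $c_1=0$ is numerically flat.
We prove that theorem too, by an induction on the subvarieties of a projective bundle and the Riemann--Roch formula on a surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety with ample tangent bundle is a projective space \cite{Mor79}, and one with nef tangent bundle is built from a Fano variety and an abelian variety, up to an \'etale cover \cite{DPS94}.
A positive subsheaf of the tangent bundle already has strong consequences; see \cite{AW01} and \cite{Liu19} for ample subsheaves and \cite{LOY20} for strictly nef ones.
Peternell asked what survives under weaker positivity, and Iwai answered this for regular foliations.
The purpose of this paper is to simplify the proof of his theorem.

\begin{thm}[{\cite[Theorem 1.2]{Iwa22}; = Theorem \ref{structure} and Corollary \ref{complements}}]
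\label{main}
Let $\cF$ be an almost nef regular foliation of rank $r$ on a smooth projective variety $X$ of dimension $n$, and suppose that $c_1(\cF)\neq0$.
Then $\cF=f^{-1}\cG$, where $f:X\to Y$ is a smooth morphism onto a smooth projective variety, every fiber of $f$ is rationally connected, and $\cG$ is a numerically flat regular foliation on $Y$.
The sequence
$$0\to T_{X/Y}\to\cF\to f^*\cG\to0$$
is exact. In addition:
\begin{enumerate}
\item if $\cF$ is ample, then $X\cong\PP^n$;
\item if $\cF$ is nef, then every fiber of $f$ is Fano;
\item if $\cF$ is V-big, then $\cF=T_{X/Y}$ and every fiber of $f$ is isomorphic to $\PP^r$;
\item if $\cF$ is nef and V-big, then $X\cong\PP^n$.
\end{enumerate}
\end{thm}

We keep Iwai's plan: split $\cF$ into a positive subbundle and a numerically flat quotient, integrate the subbundle, and descend the quotient.
The splitting is where almost nefness has to be turned into a statement about every curve.
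For this, \cite{Iwa22} quotes a theorem of H\"oring and Peternell, of which we need the following case.

\begin{thm}[{\cite[Theorem 1.8]{HP19}; = Theorem \ref{flat}}]
\label{mainflat}
On a smooth projective variety, an almost nef vector bundle $E$ with $c_1(E)=0$ is numerically flat.
\end{thm}

This was expected in \cite{DPS01} and proved for rank at most three in \cite[Theorem 7.6]{BDPP13}.
The proofs in \cite{BDPP13} and \cite{HP19} use the flatness of semistable bundles with vanishing Chern classes, a consequence of the existence of Hermite--Einstein metrics.
Our main simplification is a direct proof of Theorem \ref{mainflat}.
On a surface, an inequality that is preserved under passing to divisors gives $c_2(E)\le0$ in a few lines (Lemma \ref{segre}).
Counting sections of $\Sym^mE$ then shows that $E$ is nef on every curve.
Apart from textbook facts, this uses only the duality theorem of \cite{BDPP13}.
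It needs no metrics, holonomy groups, restricted base loci or Bogomolov inequality.

The later steps also become shorter.
The descent of $\cF$ to $Y$ is the constancy of a map to a Grassmannian.
Statements (1) and (4), for which \cite{Iwa22} invokes theorems on relative anticanonical divisors by Koll\'ar--Miyaoka--Mori, Druel and Ejiri, follow from one intersection number.
The description of $f$ as a relative MRC fibration \cite[Theorem 4.6]{Iwa22} takes a few lines (Corollary \ref{mrc}).

The results that we quote are stated in Section \ref{prelim}, and none comes from \cite{Iwa22} or \cite{HP19}.
Like the original proof, ours relies on the Bogomolov--McQuillan theorem to produce rational curves, but only in its classical form, without the extension to movable classes in \cite{CP19}.
For (2) and (3) we use the known results on the tangent bundle of a single fiber.

Several ideas are borrowed.
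Controlling $c_2$ by intersection numbers on $\PP(E)$ over a surface goes back to \cite{BDPP13}, and \cite{HP19} also reduces to surfaces.
We have not compared Lemma \ref{segre} in detail with the surface step of \cite{HP19}, and we claim no priority for this kind of computation.
The section count is adapted from Fulger and Langer \cite[Section 4.2]{FL22}, who treat semistable bundles with $c_1=c_2=0$.
The non-vanishing argument in Proposition \ref{fujita} is that of \cite[Theorem 6.7]{DPS01}, and the integrability argument is Miyaoka's \cite{Miy87}.
Reeb stability is used as in \cite{KST07} and \cite[Corollary 2.11]{Hor07}.
A descent argument close to ours appears in \cite{GK26}, and the treatment of a general fiber in (3) follows \cite{FM21}.
For an extension of the case $\cF=T_X$ to klt varieties, see \cite{IMZ23}.

\section{Preliminaries}\label{prelim}

All varieties are irreducible and defined over $\mathbb{C}$, and Chern classes are taken in real cohomology.
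We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$, and $\xi$ for $c_1(\cO_{\PP(E)}(1))$.
In this section $X$ is a smooth projective variety of dimension $n$.

\subsection{Regular foliations}

A \emph{regular foliation} is a subbundle of $T_X$ closed under the Lie bracket.
If $f:X\to Y$ is smooth and $\cG$ is a regular foliation on $Y$, then $f^{-1}\cG$ is the preimage of $f^*\cG$ under $df:T_X\to f^*T_Y$.

\begin{thm}[Bogomolov--McQuillan; {\cite[Theorems 1 and 2]{KST07}}]
\label{BM}
If a regular foliation on $X$ is ample on some complete curve, then all its leaves are rationally connected closed submanifolds.
\end{thm}

\begin{thm}[Reeb stability; {\cite[Theorem 2.9]{MM03}}]
\label{reeb}
A compact simply connected leaf of a regular foliation has arbitrarily small open neighborhoods that admit a proper holomorphic submersion onto a ball whose fibers are leaves.
\end{thm}

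The submersion is holonomy transport to a holomorphic transversal, which is why it is holomorphic.

\subsection{Positivity and slopes of vector bundles}

\begin{defn}
Let $E$ be a vector bundle on $X$.
\begin{enumerate}
\item $E$ is \emph{numerically flat} if it is nef and $c_1(E)=0$.
\item $E$ is \emph{almost nef} if there is a countable union $Z$ of proper subvarieties such that $E$ is nef on every curve not contained in $Z$. We call $Z$ an \emph{exceptional set} of $E$.
\item $E$ is \emph{pseudo-effective} if there is a point $x$ with the following property: for every $a>0$ and every ample line bundle $A$, the bundle $\Sym^{ab}E\otimes A^b$ is globally generated at $x$ for some $b>0$.
\item $E$ is \emph{V-big} if $\Sym^aE\otimes A^{-1}$ is pseudo-effective for some $a>0$ and some ample line bundle $A$.
\end{enumerate}
\end{defn}

We use the standard properties of nef and ample bundles \cite[Chapter 6]{Laz04}.
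In particular, a bundle on a smooth projective curve is nef (resp.\ ample) if and only if all its nonzero quotient bundles have nonnegative (resp.\ positive) degree.
Almost nefness passes, with the same $Z$, to quotient bundles and to symmetric and exterior powers.
It also passes to pull-backs by morphisms whose image is not contained in $Z$.
If $E$ has rank $e$ and $c_1(E)=0$, then $E^\vee\cong\bigwedge^{e-1}E\otimes\det E^\vee$ is nef on every curve on which $E$ is nef.

\begin{thm}[{\cite[Theorem 0.2]{BDPP13}}]
\label{BDPP}
The numerical class of an almost nef line bundle on $X$ is a limit of classes of effective $\mathbb{Q}$-divisors.
\end{thm}

The next statement is the Mehta--Ramanathan theorem, applied to the Harder--Narasimhan factors of $H$.

\begin{thm}[{\cite[Theorem 6.1]{MR82}}]
\label{MR}
Let $A$ be an ample divisor and $H$ a vector bundle on $X$.
Suppose that $c_1(R)\cdot A^{n-1}>0$ for every nonzero torsion-free quotient $R$ of $H$.
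Then $H$ is ample on a general curve cut out by $n-1$ members of suitable large multiples of $A$.
\end{thm}

We refer to these curves as \emph{general complete intersection curves}. They sweep out a dense subset of $X$.

\subsection{Rationally connected varieties}

\begin{thm}
\label{RC}
Let $F$ be a smooth rationally connected projective variety of dimension $d>0$.
\begin{enumerate}
\item \cite[Corollary 4.18]{Deb01} $F$ is simply connected.
\item \cite[Proposition 3.10]{DPS94} If $T_F$ is nef, then $F$ is Fano.
\item \cite[Corollary 0.4]{CMS02} If $-K_F\cdot C\ge d+1$ for every rational curve $C$ through a general point, then $F\cong\PP^d$.
\item \cite{KO73} If $c_1(F)=(d+1)c_1(L)$ with $L$ an ample line bundle, then $F\cong\PP^d$.
\end{enumerate}
\end{thm}

\section{Numerical flatness and the positive part}

\begin{lem}
\label{segre}
An almost nef vector bundle $E$ with $c_1(E)=0$ on a smooth projective surface $S$ satisfies $c_2(E)\le0$.
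\end{lem}

\begin{proof}
Let $e=\rk E$ and let $\pi:\PP(E)\to S$ be the projection.
Choose an ample divisor $A$ on $S$ such that $\xi+h$ is ample, where $h=\pi^*A$.
We prove by induction on $d\ge1$ that
\begin{equation}\label{ineq}
\xi^{d-1}(\xi+eh)\cdot W\ge0
\quad\text{for every $d$-dimensional subvariety $W\subset\PP(E)$.}
\end{equation}

Suppose first that $\pi(W)\ne S$, as is always the case when $d=1$.
Then $d\le e$ and $h^2\cdot W=0$.
So the left-hand side equals $(\xi+\frac edh)^d\cdot W$, which is positive because $\xi+\frac edh$ is ample.

Now suppose that $\pi(W)=S$, and let $\nu:W'\to W$ be a resolution.
The line bundle $\nu^*\cO(1)$ is a quotient of $(\pi\nu)^*E$, so it is almost nef.
By Theorem \ref{BDPP}, $\nu^*\xi$ is a limit of effective $\mathbb{Q}$-divisors $D_j$.
The induction hypothesis, applied to the components of $\nu_*D_j$, gives
$$\xi^{d-1}(\xi+eh)\cdot W=\lim_j\ \xi^{d-2}(\xi+eh)\cdot\nu_*D_j\ge0.$$

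For $W=\PP(E)$, inequality \eqref{ineq} reads $c_1(E)^2-c_2(E)+e\,c_1(E)\cdot A\ge0$.
\end{proof}

\begin{thm}
\label{flat}
Let $E$ be an almost nef vector bundle with $c_1(E)=0$ on a smooth projective variety $X$. Then $E$ is nef.
\end{thm}

\begin{proof}
Let $e=\rk E$, $n=\dim X$, and let $Z=\bigcup Z_i$ be an exceptional set.
We must show that $E$ is nef on a given curve $C\subset X$.
This is clear if $n=1$, so assume $n\ge2$.

\smallskip
\emph{Step 1. We may assume that $X$ is a surface and $C$ is smooth.}
Take $n-2$ very general hypersurfaces of large degree containing $C$.
Away from $C$, they cut $X$ and each $Z_i$ in the expected dimension.
Hence a component of their intersection that contains $C$ is a surface not contained in $Z$.
A suitable resolution of this surface contains a smooth curve mapping onto $C$.
The pull-back of $E$ to the resolution is almost nef, and it is enough to prove that it is nef on that curve.

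\smallskip
\emph{Step 2. Put $V_m=\Sym^mE$. For every line bundle $L$ on the surface $X$,}
\begin{equation}\label{small}
h^i(X,V_m\otimes L)=O(m^{e-1})\qquad(i=0,1,2).
\end{equation}
Note that $\rk V_m=O(m^{e-1})$, and that both $V_m$ and $V_m^\vee$ are nef on every curve not contained in $Z$.

Choose a very ample divisor $B$ with $B^2>L\cdot B$, and a general pencil in $|B|$.
Its base locus $\Sigma$ consists of $B^2$ points.
All but countably many members $\Gamma$ are smooth curves not contained in $Z$.
A section of $V_m\otimes L$ vanishing on $\Sigma$ induces a map $V_m^\vee|_\Gamma\to L|_\Gamma(-\Sigma)$.
The source is nef and the target has negative degree, so this map is zero.
The curves $\Gamma$ are dense, so the section is zero.
Thus $h^0(V_m\otimes L)\le B^2\cdot\rk V_m$, which is the case $i=0$.
The case $i=2$ follows by Serre duality from the same bound for $E^\vee$.

Since $c_1(E)=0$, the splitting principle gives $c_1(V_m)=0$ and $c_2(V_m)=\binom{m+e}{e+1}c_2(E)$.
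By Riemann--Roch and Lemma \ref{segre},
$$\chi(V_m\otimes L)=\rk V_m\cdot\chi(L)-\binom{m+e}{e+1}c_2(E)\ \ge\ \rk V_m\cdot\chi(L).$$
As $h^1=h^0+h^2-\chi$, the case $i=1$ follows.

\smallskip
\emph{Step 3. $E|_C$ is nef.}
By \eqref{small},
$$h^0(C,V_m|_C)\le h^0(X,V_m)+h^1(X,V_m(-C))=O(m^{e-1}).$$
So $\xi$ is not big on the $e$-dimensional variety $\PP(E|_C)$.

Suppose that $E|_C$ is not nef.
Having degree zero, it then has a subbundle $E'$ of positive degree.
Fix $p\in C$, and let $P$ be the fiber of $\PP(E|_C)$ over $p$.
By Riemann--Roch on $C$, the bundle $\Sym^kE'\otimes\cO_C(-p)$ has a nonzero section for large $k$.
Hence $k\xi-P$ is effective.
For large $N$ the class $\xi+NP$ is ample, and therefore
$$(Nk+1)\xi=N(k\xi-P)+(\xi+NP)$$
is big. This is a contradiction.
\end{proof}

We can now construct what \cite{Iwa22} calls the positive part of an almost nef bundle.

\begin{prop}
\label{fujita}
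Every almost nef vector bundle $E$ on a smooth projective variety $X$ fits into an exact sequence of vector bundles
$$0\to H\to E\to Q\to0,$$
where $Q$ is numerically flat and $H$ is ample on general complete intersection curves. Either of $H$ and $Q$ may be zero.
\end{prop}

\begin{proof}
Let $n=\dim X$ and let $Z$ be an exceptional set.
A torsion-free quotient $R$ of $E$ is locally free in codimension one.
Restricting it to a very general complete intersection curve gives
\begin{equation}\label{gennef}
c_1(R)\cdot A_1\cdots A_{n-1}\ge0
\quad\text{for all ample $\mathbb{Q}$-divisors $A_1,\dots,A_{n-1}$.}
\end{equation}
Fix an ample divisor $A$ and put $\deg R=c_1(R)\cdot A^{n-1}$.
Among the torsion-free quotients of $E$ of degree zero, including the zero sheaf, choose one of largest rank $q$.
Call it $Q$, and let $H$ be the kernel of $E\to Q$.

We first show that $c_1(Q)=0$; we may assume $n\ge2$.
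For any divisor $D$ and small rational $\varepsilon>0$, apply \eqref{gennef} with $A_1=A\pm\varepsilon D$ and all other $A_i=A$.
This gives $c_1(Q)\cdot D\cdot A^{n-2}=0$, so $c_1(Q)=0$ by the Hodge index theorem.

Next we show that $Q$ is locally free; we may assume $q>0$.
Consider the nonzero map $\sigma:\bigwedge^qE\to\det Q$.
Join any given point $x$ by a curve to a point outside $Z$ at which $\sigma$ does not vanish.
On the normalization of this curve, the image of $\sigma$ is a line bundle of nonnegative degree contained in a line bundle of degree zero.
The two are equal, so $\sigma$ is surjective at $x$.
Thus $\sigma$ defines a section of $\PP(\bigwedge^qE)$.
This section lies in the Grassmann bundle of $E$ generically, hence everywhere.
The corresponding quotient bundle of $E$ agrees with $Q$ generically, and therefore equals $Q$, both being torsion-free.

So $H$ and $Q$ are vector bundles, and $Q$ is numerically flat by Theorem \ref{flat}.
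Finally, let $H/H'$ be a nonzero torsion-free quotient of $H$.
Then $E/H'$ is torsion-free of rank greater than $q$, so $\deg(H/H')=\deg(E/H')>0$.
Theorem \ref{MR} completes the proof.
\end{proof}

\section{The structure of almost nef regular foliations}

In this section $\cF$ is an almost nef regular foliation of rank $r$ with $c_1(\cF)\ne0$ on a smooth projective variety $X$ of dimension $n$.

\subsection{The fibration and its fibers}

\begin{thm}
\label{structure}
There are a smooth morphism $f:X\to Y$ onto a smooth projective variety, with all fibers rationally connected, and a numerically flat regular foliation $\cG$ on $Y$, such that $\cF=f^{-1}\cG$.
In particular, the sequence $0\to T_{X/Y}\to\cF\to f^*\cG\to0$ is exact.
\end{thm}

\begin{proof}
Let $0\to H\to\cF\to Q\to0$ be given by Proposition \ref{fujita}.
We have $H\neq0$ because $c_1(\cF)\ne0$.

The Lie bracket induces an $\cO_X$-linear map $\bigwedge^2H\to Q$.
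On a general complete intersection curve, the source is ample (or zero) and $Q^\vee$ is nef, so the map vanishes there.
It therefore vanishes on $X$, and $H$ is a regular foliation.

By Theorems \ref{BM} and \ref{RC}(1), all leaves of $H$ are compact, rationally connected and simply connected.
By Theorem \ref{reeb}, the leaf space $Y$ is a compact complex manifold, and the quotient map $f:X\to Y$ is a submersion with $T_{X/Y}=H$.
Write $X_y=f^{-1}(y)$.
The holomorphic map $y\mapsto[X_y]$ from $Y$ to the Hilbert scheme of $X$ is injective.
Its differential is the natural injection $T_yY\to H^0(X_y,N_{X_y/X})$.
So it is an embedding, $Y$ is projective, and $f$ is algebraic.

The map $df$ identifies $Q$ with a subbundle of $f^*T_Y$.
Since $f^*T_Y$ is trivial on $X_y$, this subbundle defines a morphism from $X_y$ to a Grassmannian of subspaces of $T_yY$.
The ample Pl\"ucker bundle pulls back to $\det Q^\vee|_{X_y}$, which is numerically trivial.
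So the morphism is constant, with some value $\cG_y\subset T_yY$.
Local sections of $f$ show that the spaces $\cG_y$ form a subbundle $\cG\subset T_Y$, and $f^*\cG=Q$.

Thus $\cF=(df)^{-1}(f^*\cG)$.
Local lifts of vector fields in $\cG$ lie in $\cF$, and the bracket of two lifts is a lift of the bracket.
Hence $\cG$ is a regular foliation.
It is numerically flat because $f^*\cG$ is and $f$ is surjective.
\end{proof}

\begin{cor}
\label{complements}
The morphism $f$ satisfies statements {\rm(1)--(4)} of Theorem \ref{main}.
\end{cor}

\begin{proof}
(2). Let $Q=f^*\cG$ and $q=\rk Q$.
The exact sequence of Theorem \ref{structure} gives a surjection
$\bigwedge^{q+1}\cF\otimes\det Q^\vee\to T_{X/Y}$.
So $T_{X/Y}$ is nef when $\cF$ is nef, and every fiber is Fano by Theorem \ref{RC}(2).

\smallskip
(3). By the definition of V-bigness, $\Sym^{2b}(\Sym^a\cF\otimes A^{-1})\otimes A^b$ is globally generated at some point, for some $a,b>0$ and some ample $A$.
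Passing to a quotient, we find that
\begin{equation}\label{vbig}
\Sym^{2ab}\cF\otimes A^{-b}\ \text{ is globally generated on a dense open set $U$.}
\end{equation}
On the normalization of a curve meeting $U$, the bundle $\Sym^{2ab}\cF$ is thus generically generated by copies of $A^b$.
Hence $\cF$ is ample on every such curve.
Its quotient $f^*\cG$ has degree zero there, so $\cG=0$ and $\cF=T_{X/Y}$.

Let $F$ be a fiber meeting $U$, and let $u:\PP^1\to F$ be the normalization of a rational curve meeting $U$.
The ample bundle $u^*T_F$ has rank $r$ and receives a nonzero map from $T_{\PP^1}=\cO(2)$.
Its degree is therefore at least $r+1$, and $F\cong\PP^r$ by Theorem \ref{RC}(3).

For any other fiber $F'$, Ehresmann's theorem gives an isomorphism $H^2(F',\mathbb{Z})\cong H^2(F,\mathbb{Z})=\mathbb{Z}$ that respects first Chern classes and the restrictions of $A$.
So $c_1(F')$ is $r+1$ times an ample generator, and $F'\cong\PP^r$ by Theorem \ref{RC}(4).

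\smallskip
(4). By (3), it suffices to show that $Y$ is a point.
Otherwise, choose a smooth projective curve $C\subset Y$ meeting $f(U)$.
By Tsen's theorem, $X_C=f^{-1}(C)$ is isomorphic over $C$ to $\PP(V)$ for a bundle $V$ of rank $r+1$.
On $X_C$ we have $c_1(\cF)=-K_{X_C/C}=(r+1)\xi-f^*c_1(V)$, so
$$c_1(\cF)^{r+1}\cdot X_C=(r+1)^{r+1}\deg V-(r+1)(r+1)^r\deg V=0.$$
On the other hand, taking determinants in \eqref{vbig} shows that $(\det\cF)^{s}\otimes A^{-t}$ is globally generated on $U$ for some $s,t>0$.
As $X_C$ meets $U$, the nef line bundle $\det\cF$ is big on $X_C$.
Its top self-intersection is then positive, a contradiction.

\smallskip
(1). An ample bundle is nef and V-big, so (4) applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Relation with the algebraic part}

Let $M$ be the closure of a very general leaf of the algebraic part of $\cF$.
The property of $M$ that we need is that it is tangent to $\cF$ and contains every subvariety tangent to $\cF$ through a very general point of $M$.

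\begin{cor}[{\textit{cf.} \cite[Theorem 4.6]{Iwa22}}]
\label{mrc}
The morphism $M\to f(M)$ is an MRC fibration of $M$.
\end{cor}

\begin{proof}
The fibers of $f$ are tangent to $\cF$, so $M=f^{-1}(f(M))$.
The local first integrals of $\cG$ are locally constant on $f(M)$, so $f(M)$ lies in a leaf of $\cG$.
For a morphism $u:\PP^1\to f(M)$, the differential therefore maps $\cO(2)$ to the numerically flat bundle $u^*\cG$, and so it vanishes.
Thus $M\to f(M)$ has rationally connected fibers, and its base contains no rational curve.
\end{proof}

\end{document}
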